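# Tensor tomography on Anosov surfaces via differentials of fractional weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the geodesic ray transform of a closed Anosov surface is injective on solenoidal 2-tensors, a theorem of Paternain, Salo and Uhlmann. The idea is to factor a holomorphic differential into multivalued differentials of weight less than one. At such weights, nonnegativity of the index form is the only geometric estimate needed. The same proof covers tensors of every order, and it solves the corresponding transport problem on every closed oriented surface without conjugate points.

## 1. Introduction

Let $(M,g)$ be a smooth closed connected oriented surface, with Gaussian curvature $K$, unit tangent bundle $SM$, geodesic flow $\phi_t$ and geodesic vector field $X$. We identify a smooth symmetric $m$-tensor $f$ with the function $\xi\mapsto f(\xi,\dots,\xi)$ on $SM$. The tensor is *potential* if $f=Xh$ for a smooth symmetric $(m-1)$-tensor $h$, that is, if it is the symmetrized covariant derivative of $h$. For $m=0$ this means $f=0$.

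**Theorem 1.** *Suppose the geodesic flow of $(M,g)$ is Anosov, and let $m\ge0$. Every smooth symmetric $m$-tensor that integrates to zero over all closed geodesics is potential.*

The case $m=2$ is the main theorem of Paternain, Salo and Uhlmann [9, Theorem 1.1]. By the argument of Guillemin and Kazhdan [6], it implies that Anosov surfaces are spectrally rigid [9, Theorem 1.2]. That deduction is unchanged and we do not repeat it.

We prove a stronger statement that involves no hyperbolicity.

**Theorem 2.** *Suppose $(M,g)$ has no conjugate points, and let $m\ge 0$. If a symmetric $m$-tensor $f$ satisfies $f=Xu$ with $u\in C^\infty(SM)$, then $f$ is potential.*

Theorem 1 follows at once from Theorem 2 and two classical results, both also used in [9].

- **Klingenberg [7].** A closed manifold with Anosov geodesic flow has no conjugate points.
- **The smooth Livšic theorem [8].** For an Anosov geodesic flow, a smooth function on $SM$ with zero integral over every closed orbit equals $Xu$ for some smooth $u$.

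### Previous results

Theorem 1 was proved in negative curvature by Guillemin and Kazhdan [6], and in nonpositive curvature by Croke and Sharafutdinov [2]. Sharafutdinov and Uhlmann [11] proved it for $m=2$ when there are no focal points. For general Anosov surfaces it is due to Dairbekov and Sharafutdinov [3] for $m\le1$, to Paternain, Salo and Uhlmann [9] for $m=2$, and to Guillarmou [5] for all $m$. Bohr, Lefeuvre and Paternain [1] simplified the last two proofs by showing, microlocally, that fibrewise holomorphic invariant distributions form an algebra.

Theorem 2 is known for $m\le1$; see [4, Theorem 3.2]. For $m\ge2$ its conclusion was known under stronger hypotheses: the Anosov property, absence of focal points when $m\le 3$, or a quantitative lower bound on the index form [9, Theorems 1.7 and 6.1].

### What is new

The proofs in [9, 5, 1] extend holomorphic 1-forms to invariant distributions, multiply these, and pair the products with the equation $Xu=f$. We keep this strategy, which is due to [9], but we do not use 1-forms as the factors.

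Using 1-forms causes two difficulties. First, the Pestov identity carries the coefficient $k^2-1$ at weight $k$, so it degenerates exactly at weight 1. Hyperbolicity is used to repair this. Second, one needs products of holomorphic 1-forms to span the holomorphic quadratic differentials. This is Max Noether's theorem, which excludes hyperelliptic surfaces.

Both difficulties disappear if the factors have weight $0<s<1$. The coefficient $s^2-1$ is then strictly negative, which gives the required estimate. Moreover, for $s=1/(2\,\mathrm{genus}-2)$, a holomorphic differential is simply a product with one factor for each of its zeros.

| Step | Earlier proofs | This proof |
|---|---|---|
| Basic estimate | strict positivity from the stable and unstable bundles | the index form is nonnegative |
| Producing all differentials | Max Noether's theorem | factoring into zeros |
| Hyperelliptic surfaces | a theorem providing a non-hyperelliptic cover | no separate case |
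| Products | an $H^{-5}$ estimate for two factors [9], or wave front sets [5, 1] | a telescoping sum and the Sobolev and Hölder inequalities |

To my knowledge, this use of fractional weights is new, and so is Theorem 2 for $m\geq 2$.

Besides the structure equations of $SM$, the proof of Theorem 2 uses only textbook facts. These are the index inequality, Gauss–Bonnet, the Riesz representation theorem, the embedding $H^1\subset L^4$ in dimension three, and elliptic regularity and the Fredholm alternative on $M$.

## 2. Functions of real weight

Take isothermal coordinates $g=e^{2\lambda}|dz|^2$, and let $\theta$ be the angle in the fibres of $SM$. Then $K=-\Delta\lambda$, where $\Delta$ is the Laplace–Beltrami operator. The generator of the fibre rotations is $V=\partial_\theta$. Following [6], write $X=\eta_++\eta_-$, where $\eta_\pm=\frac12(X\pm i[X,V])$. In coordinates,
$$
\eta_-=e^{-\lambda-i\theta}\bigl(\partial_{\bar z}-i\lambda_{\bar z}\,\partial_\theta\bigr),\qquad \eta_+=\overline{\eta_-},
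$$
and hence
$$
[V,\eta_\pm]=\pm i\eta_\pm,\qquad [\eta_+,\eta_-]=\tfrac i2KV. \tag{1}
$$

We allow functions on $SM$ that are multivalued up to constant factors of modulus one. Precisely, let $\widetilde{SM}$ be the universal cover of $SM$, and lift all vector fields to it. For a unitary character $\chi$ of the deck group, let $C^\infty_\chi$ be the space of smooth functions $v:\widetilde{SM}\to\mathbb C$ with $v\circ\tau=\chi(\tau)v$ for every deck transformation $\tau$.

If $v,w\in C^\infty_\chi$, then $|v|$ and $v\bar w$ are functions on $SM$. So the $L^p$ norms and the inner product $(v,w)=\int_{SM}v\bar w$ are defined using the Liouville measure. We write $\|\cdot\|$ for the $L^2$ norm. Since $X$ and $V$ preserve this measure, integration by parts works as usual:
$$
X^*=-X,\qquad V^*=-V,\qquad \eta_\pm^*=-\eta_\mp .
$$

For $k\in\mathbb R$, the functions of *weight* $k$ form the space
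$$
\Omega_k^\chi=\{v\in C^\infty_\chi: Vv=ikv\}.
$$
We omit $\chi$ when it is trivial, and we write $v_k$ for the component of weight $k$ of a function $v$. Distinct weights are orthogonal, and $\eta_\pm$ maps $\Omega^\chi_k$ to $\Omega^\chi_{k\pm1}$. In a product, weights add and characters multiply.

Locally, a function of weight $k$ satisfies
$$
v=h(z)\,e^{-k\lambda+ik\theta},\qquad \eta_-v=(\partial_{\bar z}h)\,e^{-(k+1)\lambda+i(k-1)\theta}. \tag{2}
$$
One should think of $v$ as the differential $h\,dz^k$. We call $v$ *holomorphic* if $\eta_-v=0$. Over a coordinate disc, $\chi$ prescribes only the multiplier $e^{2\pi ik}$ under $\theta\mapsto\theta+2\pi$, and $h$ is arbitrary. So for the admissible $k$, which form a coset of $\mathbb Z$, the space $\Omega^\chi_k$ consists of the sections of a line bundle on $M$, and $\eta_-$ is a $\bar\partial$-operator.

Applying the second relation in (1) to $v\in\Omega^\chi_k$ and pairing with $v$ gives the Guillemin–Kazhdan identity
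$$
\|\eta_-v\|^2-\|\eta_+v\|^2=\tfrac k2\,(Kv,v). \tag{3}
$$

**From now on, $(M,g)$ has no conjugate points.**

## 3. The Pestov inequality

Consider the Hermitian form $Q(\psi,\psi')=(X\psi,X\psi')-(K\psi,\psi')$ on $C^\infty_\chi$, and write $Q(\psi)=Q(\psi,\psi)$. Part (b) below is the usual Pestov identity, now with real weights. Its relation to (3) is noted in [10].

**Lemma 3.**

(a) *$Q(\psi)\ge0$ for every $\psi\in C^\infty_\chi$.*

(b) *Let $v$ be a finite sum of functions $v_k\in\Omega^\chi_k$, or any smooth function on $SM$. Then*
$$
\sum_k(k^2-1)\,\|(Xv)_k\|^2=Q(Vv)\ \ge\ 0. \tag{4}
$$

*Proof.* (a) Since there are no conjugate points, along every geodesic we have the index inequality
$$
\int_0^T\bigl(|\dot y|^2-K|y|^2\bigr)\,dt\ge0\qquad\text{whenever } y(0)=y(T)=0.
$$
Apply it to $y(t)=\sin(\pi t/T)\,\psi(\phi_t\xi)$. The integrand depends only on the image of $\xi$ in $SM$. Integrate over $SM$, using the invariance of the measure. The cross term vanishes because $\int_{SM}X|\psi|^2=0$, and we obtain
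$$
Q(\psi)+\pi^2T^{-2}\|\psi\|^2\ge0 .
$$
Now let $T\to\infty$.

(b) For a finite sum, put $A_k=\eta_+v_{k-1}$ and $B_k=\eta_-v_{k+1}$, so that $(Xv)_k=A_k+B_k$. By (3),
$$
(KVv,Vv)=\sum_k k^2(Kv_k,v_k)=\sum_k2k\bigl(\|B_{k-1}\|^2-\|A_{k+1}\|^2\bigr).
$$
Therefore
$$
\begin{aligned}
Q(Vv)&=\sum_k\Bigl(\|(k-1)A_k+(k+1)B_k\|^2+2(k-1)\|A_k\|^2-2(k+1)\|B_k\|^2\Bigr)\\
&=\sum_k(k^2-1)\,\|A_k+B_k\|^2 .
\end{aligned}
$$
For a smooth function on $SM$, pass to the limit in its fibrewise Fourier series, which converges in $C^\infty$. ∎

## 4. Extending holomorphic differentials

An *invariant series* is a formal sum $w=w_s+w_{s+2}+w_{s+4}+\cdots$, with $s>0$ and $w_k\in\Omega^\chi_k$, such that $\|w_k\|$ grows at most polynomially in $k$ and $Xw=0$ weight by weight. The last condition means
$$
\eta_-w_s=0,\qquad \eta_-w_{k+2}=-\eta_+w_k\quad(k=s,s+2,\dots). \tag{5}
$$
We say that $a\in\Omega^\chi_s$ *extends* if $a=w_s$ for such a series.

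**Lemma 4 (small weights extend).** *If $0<s<1$, every holomorphic $a\in\Omega^\chi_s$ extends.*

*Proof.* We may assume $a\neq0$. Let $\Lambda=\{s+2,s+4,\dots\}$, and let $H$ be the Hilbert direct sum of the $L^2$ completions of the spaces $\Omega^\chi_k$, $k\in\Lambda$. For a finite sum $v=v_{s+1}+v_{s+3}+\cdots$ in $C^\infty_\chi$, put
$$
Lv=\bigl(k\,(Xv)_k\bigr)_{k\in\Lambda}\in H .
$$
The weights of $Xv$ lie in $\{s\}\cup\Lambda$, so (4) gives
$$
(1-s^2)\,\|(Xv)_s\|^2\le\|Lv\|_H^2 .
$$
Since $s<1$, the rule $Lv\mapsto-((Xv)_s,a)$ is a well-defined bounded linear functional on the range of $L$. By the Riesz theorem, it is the inner product with some $(b_k)\in H$.

Set $w_s=a$, and $w_k=kb_k$ for $k\in\Lambda$. Then $\|w_k\|=O(k)$, and $\sum_k((Xv)_k,w_k)=0$ for every $v$ as above. For $v$ of pure weight $k+1$, this reads
$$
(\eta_-v,w_k)+(\eta_+v,w_{k+2})=0 ,
$$
which is the weak form of $\eta_-w_{k+2}=-\eta_+w_k$. By (2) and elliptic regularity for $\bar\partial$, if $w_k$ is smooth then so is $w_{k+2}$. Hence all the $w_k$ are smooth and (5) holds. ∎

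For trivial characters, the next lemma is the algebra property of [1]. The proof here is elementary.

**Lemma 5 (products extend).** *If $a\in\Omega^\chi_s$ and $a'\in\Omega^{\chi'}_{s'}$ extend, then so does $aa'\in\Omega^{\chi\chi'}_{s+s'}$.*

*Proof.* Let $w$ and $w'$ be extensions. By (5), the identities (3) for $w_s,w_{s+2},\dots,w_k$ telescope to
$$
\|\eta_-w_{k+2}\|^2=\|\eta_+w_k\|^2=-\tfrac12\sum_{l\le k}l\,(Kw_l,w_l).
$$
So $\|\eta_\pm w_k\|$ grows at most polynomially, as does $\|Vw_k\|=k\|w_k\|$. The fields $\eta_+,\eta_-,V$ span the complexified tangent bundle of $SM$. Applying $H^1\subset L^4$ on finitely many coordinate balls covering $SM$, we find that $\|w_k\|_{L^4}$ grows at most polynomially. The same holds for $w'$.

The formal product $ww'$ begins with $aa'$, and each of its components is a finite sum. The Leibniz rule gives $X(ww')=0$. Finally,
$$
\|(ww')_n\|\le\sum_{k+l=n}\|w_k\|_{L^4}\|w'_l\|_{L^4}
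$$
grows at most polynomially in $n$. ∎

The factors in the next lemma are classical objects. They are prime forms, viewed as automorphic forms of real weight with unitary multipliers in the sense of Petersson. We construct them directly.

**Lemma 6 (factorization).** *Let $M$ have genus $\mathsf g\ge2$, and put $s=1/(2\mathsf g-2)$. Every nonzero holomorphic $q\in\Omega_m$ with $m\ge1$ is a finite product of holomorphic functions $a_j\in\Omega_s^{\chi_j}$.*

*Proof.* By (2) and the corresponding fact in one complex variable, we have:

(∗) On a connected open subset of $\widetilde{SM}$, two holomorphic functions with the same weight and the same modulus differ by a constant factor of modulus one.

Fix $p\in M$. Gauss–Bonnet gives $s\int_MK=-2\pi$, so there is a real solution $G_p$ on $M$ of
$$
\Delta G_p=2\pi\delta_p+sK .
$$
On a coordinate disc we have $\Delta(G_p+s\lambda)=2\pi\delta_p$. Hence $G_p+s\lambda=\log|h|$ for a holomorphic function $h$, which has a simple zero at $p$ if $p$ lies in the disc. Then $h\,e^{-s\lambda+is\theta}$ is a locally defined holomorphic function of weight $s$ and modulus $e^{G_p}$.

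By (∗), these local functions agree on overlaps up to locally constant factors of modulus one. Since $\widetilde{SM}$ is simply connected, any one of them continues to a global holomorphic function $a_p$ of weight $s$ with $|a_p|=e^{G_p}$. By (∗) again, each deck transformation multiplies $a_p$ by a constant of modulus one. So $a_p\in\Omega^{\chi_p}_s$ for a unitary character $\chi_p$.

Now let $p_1,\dots,p_n\in M$ be the zeros of $q$, repeated according to multiplicity. By (2),
$$
\Delta\log|q|=2\pi\sum_{j=1}^n\delta_{p_j}+mK .
$$
Integrating over $M$ gives $m=ns$. It follows that $\log|q|-\sum_jG_{p_j}$ is harmonic on $M$, hence constant. Thus $q$ and $a_{p_1}\cdots a_{p_n}$ have the same weight and proportional moduli. By (∗), $q=c\,a_{p_1}\cdots a_{p_n}$ for a constant $c$, which we absorb into the first factor. ∎

**Proposition 7.** *Every holomorphic $q\in\Omega_m$ with $m\ge1$ extends to an invariant series of single-valued functions on $SM$.*

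*Proof.* Assume $q\ne0$. If the genus is at least 2, factor $q$ by Lemma 6. The factors have weight $s\le\frac12$, so they extend by Lemma 4, and their product extends by Lemma 5. The character $\prod_j\chi_j$ of this extension is trivial, because it is the character of $q$.

If the genus is at most 1, then $Q(1)=-\int_{SM}K\le0$. Since $Q\geq 0$, we have $Q(1)=0$, and Cauchy–Schwarz gives $0=Q(1,K)=-\|K\|^2$. Then (3) gives $\eta_+q=0$, so $w=q$ is an extension. ∎

## 5. Proof of Theorem 2

As functions on $SM$, the symmetric $m$-tensors are exactly the sums $f_{-m}+f_{-m+2}+\dots+f_m$ with $f_k\in\Omega_k$. Taking real and imaginary parts, we may assume that $f$ and $u$ are real, so that $f_{-k}=\overline{f_k}$.

**The case $m=0$.** Here (4) with $v=u$ reads $-\|f\|^2\ge0$. Hence $f=0$.

**The top component.** Let $m\ge1$. We claim that
$$
f_m=\eta_+h\qquad\text{for some }h\in\Omega_{m-1}. \tag{6}
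$$
Let $q\in\Omega_m$ be holomorphic, and let $w$ be the extension given by Proposition 7. By (5), $X(w_m+w_{m+2}+\dots+w_n)=\eta_+w_n$. Since $f=Xu$ has no weights above $m$,
$$
(f_m,q)=(Xu,\;w_m+\dots+w_n)=-(u,\eta_+w_n)=\bigl((\eta_-u)_n,\,w_n\bigr).
$$
The function $\eta_-u$ is smooth, so $\|(\eta_-u)_n\|$ decays faster than any power of $n$, while $\|w_n\|$ grows at most polynomially. Letting $n\to\infty$ gives $(f_m,q)=0$.

Thus $f_m$ is orthogonal to the kernel of $\eta_-=-\eta_+^*$ on $\Omega_m$. The Fredholm alternative for the elliptic operator $\eta_+:\Omega_{m-1}\to\Omega_m$ on $M$ now gives (6).

**Reduction from $m$ to $m-2$.** Let $m\ge2$. By (6) and its conjugate $f_{-m}=\eta_-\bar h$, the function
$$
f'=f-X(h+\bar h)=X(u-h-\bar h)
$$
is a symmetric $(m-2)$-tensor. Since $h+\bar h$ is a symmetric $(m-1)$-tensor, $f$ is potential whenever $f'$ is.

For $m=2$, the case $m=0$ gives $f'=0$, so $f=X(h+\bar h)$. **This proves the theorem of [9].** By induction, all even orders follow, and all odd orders reduce to $m=1$.

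**The case $m=1$.** Let $h$ be as in (6). Put $\psi=h-u_0\in\Omega_0$ and $v=u_2+u_4+\cdots\in C^\infty(SM)$. Since $Xu$ has no weights above 1,
$$
Xv=\eta_-u_2=f_1-\eta_+u_0=\eta_+\psi .
$$
This has weight 1, so $Q(Vv)=0$ by (4). Cauchy–Schwarz for $Q$ and the orthogonality of distinct weights give
$$
0=Q(Vv,\psi)=(2i\,\eta_-u_2,\;\eta_+\psi)=2i\,\|\eta_-u_2\|^2 .
$$
Hence $f_1=\eta_+u_0$. Adding the conjugate equation gives $f=Xu_0$, so $f$ is potential.

This completes the proof of Theorem 2, and therefore of Theorem 1. ∎

## References

1. J. Bohr, T. Lefeuvre, G. P. Paternain, *Invariant distributions and the transport twistor space of closed surfaces*, J. Lond. Math. Soc. (2) **109** (2024), e12894.
2. C. B. Croke, V. A. Sharafutdinov, *Spectral rigidity of a compact negatively curved manifold*, Topology **37** (1998), 1265–1273.
3. N. S. Dairbekov, V. A. Sharafutdinov, *Some problems of integral geometry on Anosov manifolds*, Ergodic Theory Dynam. Systems **23** (2003), 59–74.
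4. D. Dos Santos Ferreira, B. Florentin, *Magnetic spectral inverse problems on compact Anosov manifolds*, arXiv:2601.12058 (2026).
5. C. Guillarmou, *Invariant distributions and X-ray transform for Anosov flows*, J. Differential Geom. **105** (2017), 177–208.
6. V. Guillemin, D. Kazhdan, *Some inverse spectral results for negatively curved 2-manifolds*, Topology **19** (1980), 301–312.
7. W. Klingenberg, *Riemannian manifolds with geodesic flow of Anosov type*, Ann. of Math. (2) **99** (1974), 1–13.
8. R. de la Llave, J. M. Marco, R. Moriyón, *Canonical perturbation theory of Anosov systems and regularity results for the Livšic cohomology equation*, Ann. of Math. (2) **123** (1986), 537–611.
9. G. P. Paternain, M. Salo, G. Uhlmann, *Spectral rigidity and invariant distributions on Anosov surfaces*, J. Differential Geom. **98** (2014), 147–181.
10. G. P. Paternain, M. Salo, G. Uhlmann, *Invariant distributions, Beurling transforms and tensor tomography in higher dimensions*, Math. Ann. **363** (2015), 305–362.
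11. V. A. Sharafutdinov, G. Uhlmann, *On deformation boundary rigidity and spectral rigidity of Riemannian surfaces with no focal points*, J. Differential Geom. **56** (2000), 93–110.
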